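# Cube-Root Law and Optimal Size of Geometric Heat Pumps in Driven Thermal Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven diffusive system can pump heat between reservoirs whose temperatures always coincide. With perfect thermal switches, a body of capacity $C$ transfers $C\Delta T$ per temperature swing $\Delta T$. Here we determine the best performance of all $n$-node conduction networks whose conductances vary only within a finite ratio $r$. The largest heat per cycle, over all protocols and all driving speeds, is of order $C\Delta T\min\{1,n^{1/3}\ln r\}$. Arbitrarily weak switches therefore suffice for a nearly ideal pump. Up to absolute constants, an adiabatic pump needs $1+\frac{r+1}{r-1}\ln^2(1/\varepsilon)/\ln^2 r$ nodes to transfer $(1-\varepsilon)C\Delta T$, and an explicit network attains this size. In large networks with strong switches, nonadiabatic driving comes closer to the ideal value than any adiabatic protocol.

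*Introduction.*—Thermal diodes, transistors and metamaterials have made heat conduction a process that can be designed [1,2]. Temporal modulation extends this design space, because it can produce a directed heat current without a temperature bias.

For slow driving, such currents have a geometric origin. The underlying idea passed from quantum phases and charge pumps [3,4] to stochastic kinetics [5] and then to heat transport through molecular junctions [6]. Later work addressed nonadiabatic control [7,8] and pumping on a quantum processor [9].

Wang, Chen, Liu and Ren [10] brought the effect to macroscopic diffusion. They derived the adiabatic geometric heat of a conduction network. They also observed the value $Q_{\rm geo}=C\Delta T$ for a copper plate connected alternately to two reservoirs. Subsequent studies treated restrictions on nonreciprocity [11,12] and continuous modulation of a one-dimensional conductor [13].

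These formulas evaluate a given device but do not identify the best one. The value $C\Delta T$ relies on contacts that open completely. With an on/off ratio $r$, the same plate pumps only the fraction $(r-1)/(r+1)$. Can a larger network recover the loss, and how large must it be? General perturbation bounds for Markov chains and kinetic networks allow a sensitivity linear in the number of states [14–16]. To our knowledge, the true limit for conduction networks has not been determined.

In this Letter, we answer both questions with matching upper and lower bounds. The gain from $n$ nodes grows as $n^{1/3}$ whatever the driving speed, and the adiabatic cost of high accuracy is quadratic in $\ln(1/\varepsilon)$. The problem is a thermal counterpart of Moore and Shannon's construction of reliable circuits from poor relays [17], where a squared logarithm also appears. Our upper bounds adapt the spread functional that Paterson *et al.* introduced for the overhang problem [18,19]. A related cube-root threshold occurs in the coin problem for branching programs [20]. Those cube-root results concern sequences of one-way moves, whereas a conduction network has arbitrary loops and exchanges heat along all bonds at once.

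*Geometric Heat Pump at Any Speed.*—Consider at most $n$ nodes with fixed heat capacities $C_u>0$ and total capacity $C$. Bonds join them to one another and to reservoirs $L$ and $R$, and every node has a path to a reservoir. We call nodes and reservoirs together *sites*.

The bond conductances $\kappa_{uv}(t)=\kappa_{vu}(t)>0$ are periodic and piecewise continuous. On each bond, any two values differ by a factor of at most $r>1$. Different bonds may have very different conductances. We write
$$b=\ln r,\qquad \beta=\frac{r-1}{r+1}=\tanh\frac b2 .$$
Both reservoirs follow one periodic, piecewise smooth temperature $T_b(t)$. Its swing $\Delta T=\frac12\oint|dT_b|$ equals $T_{\rm hot}-T_{\rm cold}$ for a single rise and fall.

Define $(\mathcal D_\kappa F)_u=\sum_v\kappa_{uv}(F_u-F_v)$, and let $\nabla F$ be the difference of $F$ along a bond $e$. Summation over all sites gives $\sum_uG_u(\mathcal D_\kappa F)_u=\sum_e\kappa_e\nabla G\nabla F$. We call $F$ harmonic if $\mathcal D_\kappa F=0$ at every node, and superharmonic if $\mathcal D_\kappa F\ge0$ at every node.

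Fourier's law and its adjoint read
$$C_u\dot T_u=-(\mathcal D_\kappa T)_u,\qquad C_u\dot p_u=(\mathcal D_\kappa p)_u, \tag{1}$$
with $p_L=1$ and $p_R=0$. We take the unique periodic solutions. The second equation is the backward equation of a walker with jump rates $\kappa_{uv}(t)/C_u$. Thus $p_u(t)\in[0,1]$ is the probability that a walker released from $u$ at time $t$ is absorbed at $L$.

Let $J_L=(\mathcal D_\kappa T)_L$ be the current drawn from $L$, and put $k=\sum_uC_up_u$. Summation by parts gives
$$\frac{d}{dt}\sum_uC_up_u(T_u-T_b)=J_L-k\dot T_b .$$
The heat pumped per period is therefore exactly
$$Q=\oint k\,dT_b,\qquad |Q|\le(\max k-\min k)\,\Delta T\le C\Delta T. \tag{2}$$

In the adiabatic limit, $p$ tends to the instantaneous harmonic function $h$ with $h_L=1$ and $h_R=0$ [21]. At a switching instant, $h$ refers to the new state. Equation (2) then reproduces the geometric heat of Ref. [10]. For a hot state I and a cold state II,
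$$Q_{\rm geo}=\Delta T\sum_uC_u\,(h^{\rm I}_u-h^{\rm II}_u).$$

Let $q(n,r)$ be the supremum of $|Q|/(C\Delta T)$ over all networks, protocols and periods. Let $q_{\rm geo}(n,r)\le q(n,r)$ be the corresponding supremum for $Q_{\rm geo}$. Nearly all the capacity may be placed on a single node $x$, so
$$q_{\rm geo}=\sup\,(h_x^{\rm I}-h_x^{\rm II}), \tag{3}$$
taken over networks, nodes and pairs of allowed conductance states.

*Cube-Root Law.*—The standard perturbation argument uses the matrix-tree theorem. It writes $h_x/(1-h_x)$ as a ratio of polynomials of degree $n$ with nonnegative coefficients, which gives $q_{\rm geo}\le\tanh(nb/2)$. This leaves open whether about $1/b$ nodes could pump a finite fraction of $C\Delta T$.

Our first result is that, for all $n\ge1$ and $r>1$,
$$\boxed{\ \tfrac12\tanh\frac{n^{1/3}\ln r}{4}\ \le\ q_{\rm geo}\ \le\ q\ \le\ \min\{1,\ 7\,n^{1/3}\ln r\}.\ } \tag{4}$$
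Weak switches thus require of order $b^{-3}$ nodes, and fast driving cannot change this order.

The upper bound originates in a limit on the geometric curvature. In the plane $(\ln\kappa_e,T_b)$, the adiabatic curvature is $F_e=\sum_uC_u\,\partial h_u/\partial\ln\kappa_e$. We prove that
$$\sum_e|F_e|\le\tfrac12\,C\,n^{1/3},\qquad q_{\rm geo}\le\tfrac12\,n^{1/3}\ln r . \tag{5}$$
The first inequality is an equality for one symmetrically coupled node.

The exponent can be understood by sending a unit current from $x$ to the reservoirs. Suppose a node passes a current $f$ across a step $d$ in $h$. It contributes $fd$ to the sensitivity of $h_x$. It also uses $fd^2$ of a bounded variance and $f^2d$ of a bounded spread. Since $(fd)^3=(fd^2)(f^2d)$, the $n$ contributions add up to at most order $n^{1/3}$. Section 1 of the supplement proves Eq. (5), and section 2 proves the upper bound in Eq. (4).

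*Optimal Switching Network.*—The lower bound is reached by a layered network with two states, which carries out a truncated sequential test [22]. Fix integers $m,N\ge1$. The nodes are the integer pairs $(j,y)$ with
$$0\le j<N,\qquad |y|<m,\qquad y\equiv j\pmod 2 .$$
There are at most $mN$ of them, and $x=(0,0)$.

In state I, node $(j,y)$ is joined to $(j+1,y+1)$ by a conductance $r\Gamma^j$ and to $(j+1,y-1)$ by $\Gamma^j$. State II exchanges the two values. An endpoint with $|y|=m$ or $j=N$ is identified with $L$ if $y>0$ and with $R$ if $y<0$. A bond ending at $(N,0)$ is divided equally between the reservoirs.

As $\Gamma\to\infty$, the harmonic equation in state I becomes
$$h(j,y)=\frac{r\,h(j+1,y+1)+h(j+1,y-1)}{1+r}.$$
It describes a walk $y_j$ from $0$ with steps $\pm1$ and drift $\beta$, stopped at the first time $\sigma$ at which $|y_j|=m$ or $j=N$. State II is its mirror image. Reflecting paths gives $\Pr(y_\sigma=y)=r^y\Pr(y_\sigma=-y)$, so Eq. (3) yields
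$$q_{\rm geo}\ge\Pr(y_\sigma>0)-\Pr(y_\sigma<0)=\Big\langle\tanh\frac{b|y_\sigma|}{2}\Big\rangle. \tag{6}$$

Take $m=\lfloor n^{1/3}\rfloor$ and $N=m^2$. Reflection also gives $\langle y_j\mathbf 1_{\sigma>j}\rangle\ge0$. Summing the increments of $y_j^2$ therefore gives
$$\langle y_\sigma^2\rangle\ge\langle\sigma\rangle\ge m^2\Pr(|y_\sigma|<m).$$
Also $\langle y_\sigma^2\rangle\ge m^2\Pr(|y_\sigma|=m)$. Adding the two inequalities, we get $\langle y_\sigma^2\rangle\ge m^2/2$, and hence $\langle|y_\sigma|\rangle\ge m/2$.

By concavity, $\tanh(b|y|/2)\ge(|y|/m)\tanh(bm/2)$ for $|y|\le m$. Equation (6) then gives $q_{\rm geo}\ge\frac12\tanh(bm/2)$. Since $m\ge n^{1/3}/2$, this proves the lower bound in Eq. (4).

*Approach to the Ideal Pump.*—Equation (4) does not resolve the deficit $1-q_{\rm geo}$ once it is small. Our second result shows that this regime is governed by the single variable
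$$X=n\beta b^2=n\,\frac{r-1}{r+1}\,\ln^2r .$$
There is an absolute constant $K$ such that, for all $n\ge1$ and $r>1$,
$$\boxed{\ e^{-K(1+\sqrt X)}\ \le\ 1-q_{\rm geo}\ \le\ 4\,e^{-\sqrt{X/10}}.\ } \tag{7}$$

The left inequality is proved in section 3 of the supplement. The right one follows from the same layered network. The unstopped walk ever reaches $-m$ with probability $r^{-m}$. Moreover,
$$\Pr(y_N\le0)\le\langle r^{-y_N/2}\rangle=[\cosh(b/2)]^{-N}\le e^{-N\beta b/4}.$$
Equation (6) thus gives $1-q_{\rm geo}\le2e^{-mb}+2e^{-N\beta b/4}$.

Put $\lambda=\sqrt{X/10}$. If $\lambda\ge b$, choose $m=\lceil\lambda/b\rceil$ and $N=\lceil4\lambda/(\beta b)\rceil$. Then $mN\le10\lambda^2/(\beta b^2)=n$, and the deficit is at most $4e^{-\lambda}$. If $\lambda<b$, a single node already has deficit $2/(1+r)\le2e^{-\lambda}$.

It follows that, for $0<\varepsilon\le1/2$, the least $n$ with $q_{\rm geo}\ge1-\varepsilon$ is
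$$n_{\min}\asymp1+\frac{r+1}{r-1}\,\frac{\ln^2(1/\varepsilon)}{\ln^2r}, \tag{8}$$
where $\asymp$ means equality up to absolute constant factors. Equation (7) gives the upper estimate, and also the lower one when $\ln(1/\varepsilon)\ge2K$. In the remaining range, Eq. (5) gives $nb^3\ge1$, which bounds $X$ below by a positive constant. For weak switches, $n_{\min}\asymp\ln^2(1/\varepsilon)/(r-1)^3$.

Unlike the cube-root law, Eq. (7) is specific to adiabatic driving. Section 4 of the supplement constructs a protocol that switches bonds in sequence, faster than the whole network relaxes. At fixed $m$ and as $r\to\infty$, it achieves
$$1-q(3m,r)=O\big[(\ln r/r)^m\big]. \tag{9}$$
The exponent of $1/r$ is thus linear in the number of nodes. Equation (7) limits it to $K\sqrt n$ for every adiabatic protocol.

*Conclusion.*—We have determined, up to absolute constants, how much heat a driven conduction network can pump with imperfect switches and how many nodes an adiabatic pump needs for a given accuracy. A finite switching ratio does not prevent pumping arbitrarily close to $C\Delta T$. It fixes the required network size.

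The results concern heat per cycle at zero bias and with fixed capacities. The networks that attain them use widely separated conductances and long periods, so we claim no gain in power or efficiency. The optimal constants, and the optimum under a limited range of conductances, remain open.

## Supplement

### 1. Spread inequality and curvature bound

Let $c$ and $\tilde c$ be static conductances on the same bonds. Let $g\ge0$ vanish at the reservoirs and satisfy $\mathcal D_cg=\nu-\mu$ at all sites. Here $\nu$ and $\mu$ are probability vectors, and $\mu$ is supported where $g=0$. Let $z\ge0$ be $\tilde c$-superharmonic. Define
$$f_{uv}=c_{uv}(g_u-g_v)_+,\qquad A_u=\sum_vc_{uv}(g_u-g_v)_+^2,\qquad B_u=\sum_v\tilde c_{uv}|z_u-z_v|,$$
$$S[\rho]=\sum_{u,v}\rho_u\rho_v\min(z_u,z_v).$$
For a probability vector $\rho$, the quantity $S$ is the mean of $z$ minus the spread of Ref. [18].

**Lemma.**
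$$\sum_uA_uB_u\le2S[\nu]-2S[\mu]+4\sum_e|c_e-\tilde c_e|\,|\nabla g|\,|\nabla z|. \tag{S1}$$

*Proof.* For $s\ge0$, put $\rho^s=\nu-\mathcal D_c(g-s)_+$. This vector has total mass one, equals $\mu$ at $s=0$, and equals $\nu$ for large $s$. If $g_u\le s$, then clearly $\rho^s_u\ge0$. If $g_u>s$, the identity $(g-s)_+=g-s+(s-g)_+$ gives
$$\rho_u^s=\sum_vc_{uv}(s-g_v)_+\ge0 .$$
Hence $\rho^s$ is a probability vector, and $\int_0^{g_u}\rho^s_u\,ds=A_u/2$.

Let $\chi$ be the indicator of $\{g>s\}$, and put $\varphi_u=\sum_v\rho_v^s\min(z_u,z_v)$. For almost every $s$,
$$\frac{dS[\rho^s]}{ds}=2\sum_ec_e\nabla\chi\nabla\varphi\ge2\sum_{g_u>s}(\mathcal D_{\tilde c}\varphi)_u-2\sum_e|c_e-\tilde c_e||\nabla\chi||\nabla z|,$$
where we used $|\nabla\varphi|\le|\nabla z|$.

The minimum of $z$ and a constant is superharmonic. We may therefore keep only the term $v=u$ of $\varphi$ when evaluating at $u$:
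$$(\mathcal D_{\tilde c}\varphi)_u\ge\rho_u^s\sum_v\tilde c_{uv}(z_u-z_v)_+\ge\tfrac12\rho_u^sB_u .$$
The last step uses $\mathcal D_{\tilde c}z\ge0$. Integrating over $s$, with $\int|\nabla\chi|\,ds=|\nabla g|$, proves Eq. (S1). ∎

For any $d_{uv}\ge0$, Hölder's inequality gives
$$\Big(\sum_vf_{uv}d_{uv}\Big)^3\le A_u\Big(\sum_vc_{uv}d_{uv}\Big)\Big(\sum_vf_{uv}d_{uv}^2\Big). \tag{S2}$$

Now take $\tilde c=c$, and let $g$ be the Green function with unit source at $x$. Then $\nu$ is the unit mass at $x$, while $\mu_L=h_x$ and $\mu_R=1-h_x$. For every $F$,
$$\sum_ug_u(\mathcal D_cF)_u=F_x-h_xF_L-(1-h_x)F_R . \tag{S3}$$
For a function $P$ with values in $[0,1]$, $P_L=1$ and $P_R=0$, define
$$V_u(P)=\sum_vf_{uv}|P_u-P_v|,\qquad M_u(P)=g_u\sum_vc_{uv}(P_u-P_v)^2 .$$

Suppose $P$ is superharmonic. Then $-[\mathcal D_c(1-P)^2]_u\ge\sum_vc_{uv}(P_u-P_v)^2$. Equation (S3), and Eq. (S1) with $z=P$, give
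$$\sum_uM_u\le1-h_x-(1-P_x)^2,\qquad\sum_uA_uB_u\le2(P_x-h_x^2).$$
Since $f_{uv}\le c_{uv}g_u$, Eq. (S2) gives $V_u^3\le A_uB_uM_u$. Hölder's inequality over the nodes now yields
$$\sum_uM_u\le1,\qquad\sum_uV_u\le\Big(n\sum_uA_uB_u\sum_uM_u\Big)^{1/3}\le(2n)^{1/3}. \tag{S4}$$

For $P=h$, we have $\sum_uA_uB_u\le1/2$ and $\sum_uM_u\le1/4$. Hence $\sum_uV_u(h)\le n^{1/3}/2$.

Differentiating $\mathcal D_ch=0$ and pairing with $g$ gives $\partial h_x/\partial\ln c_e=-c_e\nabla g\nabla h$. Therefore
$$\sum_e\Big|\frac{\partial h_x}{\partial\ln c_e}\Big|=\sum_uV_u(h)\le\tfrac12n^{1/3}.$$
Summing over $x$ with weights $C_x$ proves the first part of Eq. (5). Integrating along the straight line from $\ln\kappa^{\rm I}$ to $\ln\kappa^{\rm II}$ proves the second.

### 2. Upper bound at arbitrary speed

We show that $q\le14\beta n^{1/3}$, which suffices because $\beta\le b/2$. By Eq. (2), we may assume $\beta n^{1/3}<1/14$.

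Let $c_e$ be the midpoint of the range of $\kappa_e(t)$, so that $|\kappa_e-c_e|\le\beta c_e$. In this section $h$ refers to $c$. We reverse time, so that $C_u\dot p_u=-(\mathcal D_\kappa p)_u$.

Fix a node $x$ and its Green function $g$. Discard the nodes that cannot be reached from $x$ without crossing a reservoir, so that $g>0$ on all remaining nodes. The maximum principle gives $\tau\equiv\sum_uC_ug_u\le Cg_x$. Also $\sum_vf_{uv}\le1$, because this is part of the unit current leaving the set $\{g\ge g_u\}$.

**A static barrier.** Define
$$s_u(P)=\beta\big[V_u(P)+M_u(P)+2\beta^2+C_ug_u/\tau\big].$$
With $P_L=1$ and $P_R=0$ held fixed, the continuous map
$$P_u\mapsto\min\Big\{1,\ \frac{\sum_vc_{uv}P_v+s_u(P)/g_u}{\sum_vc_{uv}}\Big\}$$
preserves the unit cube. By Brouwer's theorem it has a fixed point $P$, which satisfies
$$0\le g_u(\mathcal D_cP)_u\le s_u, \tag{S5}$$
with equality on the right wherever $P_u<1$. In particular, $P$ is superharmonic. Equations (S3) and (S4) give
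$$P_x-h_x\le\sum_us_u\le W\equiv\beta\big[(2n)^{1/3}+2+2\beta^2n\big].$$

**Comparison with the driven solution.** Put $w=e^{(p-P)/\beta}$, which equals one at both reservoirs, and $Z=\sum_uC_ug_uw_u$. Then
$$\beta\dot Z=-\sum_e\kappa_e\nabla(gw)\nabla P-\beta\sum_e\kappa_e\nabla(gw)\nabla\ln w . \tag{S6}$$
Orient each bond $e=(u,v)$ so that $g_u\ge g_v$, and set $H_e=(\sqrt{w_u}-\sqrt{w_v})^2$.

For the first term, use $\nabla(gw)=w_u\nabla g+g_v\nabla w$ and
$$|\nabla w||\nabla P|\le\tfrac12H_e+(w_u+w_v)(\nabla P)^2 .$$
Since $g_v(w_u+w_v)\le g_uw_u+g_vw_v$, that term is at most
$$\sum_uw_u\big[\beta(V_u+M_u)-g_u(\mathcal D_cP)_u\big]+\frac\beta2\sum_ec_eg_vH_e . \tag{S7}$$

For the second term, apply $w_u\ln(w_u/w_v)-w_u+w_v\ge H_e$ in both directions. This gives
$$\nabla(gw)\nabla\ln w\ge(g_u+g_v)H_e+\nabla g\nabla w .$$
By Eq. (S3), $\sum_ec_e\nabla g\nabla w=w_x-1\ge-1$. The second term of Eq. (S6) is therefore at most
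$$\beta-\beta(1-\beta)\sum_ec_e(g_u+g_v)H_e+\beta^2\sum_ef_{uv}|\nabla w|. \tag{S8}$$
From $|\nabla w|\le H_e+2\sqrt{w_uH_e}$ and $f_{uv}\le c_eg_u$, we obtain
$$\beta^2f_{uv}|\nabla w|\le\beta\big(\beta+\tfrac12\big)c_eg_uH_e+2\beta^3f_{uv}w_u .$$

Because $\beta\le1/4$, the negative sum in Eq. (S8) absorbs all the other terms containing $H_e$. Adding Eqs. (S7) and (S8) leaves
$$\beta\dot Z\le\beta-\frac{\beta Z}{\tau}+\sum_uw_u\big[s_u-g_u(\mathcal D_cP)_u\big].$$
By Eq. (S5), the bracket vanishes unless $P_u=1$. In that case $w_u\le1$ and the bracket lies in $[0,s_u]$. The last sum is thus at most $W$.

Since $Z$ is periodic, this differential inequality implies $Z\le\tau(1+W/\beta)\le Cg_xe^{W/\beta}$. On the other hand, $Z\ge C_xg_xw_x$. At all times, therefore,
$$p_x\le P_x+W+\beta\ln\frac C{C_x}\le h_x+2W+\beta\ln\frac C{C_x}.$$

Average over $x$ with weights $C_x/C$, whose entropy is at most $\ln n$. Exchanging $L$ and $R$ gives the corresponding lower bound. Hence
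$$\frac{\max k-\min k}{C}\le\beta\big[4(2n)^{1/3}+8+2\ln n+8\beta^2n\big]\le14\beta n^{1/3}.$$
The last step uses $8+2\ln n\le8n^{1/3}$ and $\beta^2n\le n^{1/3}/196$. Equation (2) completes the proof of Eq. (4).

### 3. Lower bound on the adiabatic deficit

Let $\kappa$ and $\kappa'$ be the conductances in states I and II. Put $a=1-h^{\rm I}$ and $a'=h^{\rm II}$, and suppose that $a_x+a'_x\le\varepsilon$ for some $\varepsilon>0$. Set
$$\delta=\frac1{8r^3},\qquad D=\ln\frac{\delta}{\sqrt{2\varepsilon}} .$$
We prove $D\le K_0\sqrt X$ for an absolute constant $K_0$, and may assume $D>0$. The argument shows that nodes are needed at every pair of scales of $a$ and $a'$.

**One pair of scales.** For $(\xi,\xi')\in[0,D]^2$, put $z=e^\xi\sqrt a$ and $z'=e^{\xi'}\sqrt{a'}$. By concavity of the square root, they are superharmonic for $\kappa$ and $\kappa'$, respectively. Since $z^2$ is harmonic,
$$\sum_v\kappa_{uv}(z_u-z_v)^2=2z_u(\mathcal D_\kappa z)_u, \tag{S9}$$
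and likewise for $z'$.

Divide the sites into three sets:
$$I=\{z+z'\le\delta\},\qquad U=\{\delta<z+z'<1\},\qquad O=\{z+z'\ge1\}.$$
Then $x\in I$, and both reservoirs lie in $O$. Write $\omega_u=\min(z_u,z'_u)$ and $d_e=\min(|\nabla z|,|\nabla z'|)$.

Define $c_e=\kappa'_e$ if $|\nabla z|\le|\nabla z'|$, and $c_e=\kappa_e$ otherwise. Let $g$ be constant on $I$, zero on $O$ and $c$-harmonic on $U$, normalized so that a unit current leaves $I$. Then $\mathcal D_cg=\nu-\mu$, with $\nu$ supported on $I$ and $\mu$ on $O$.

Take $f$ and $A$ as in section 1, and put
$$V_u=\sum_vf_{uv}d_{uv},\qquad E=(r-1)\sum_uV_u .$$
The choice of $c$ ensures that
$$\sum_e|\nabla g|\big(|c_e-\kappa_e||\nabla z|+|c_e-\kappa'_e||\nabla z'|\big)\le E. \tag{S10}$$

Let $Y_u=g_u(\mathcal D_\kappa z+\mathcal D_{\kappa'}z')_u\ge0$. Summation by parts and Eq. (S10) give
$$\sum_uY_u\le\sum_u(\nu_u-\mu_u)(z_u+z'_u)+E\le\delta-1+E .$$
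Thus $E\ge7/8$ and $\sum_uY_u\le E$. The lemma, applied to $z$ with $\tilde c=\kappa$, gives
$$\sum_uA_uB_u\le2\delta+4E\le5E .$$

We have $c\le r\kappa$ and $c\le r\kappa'$. Applying Eq. (S9) to whichever of $z,z'$ is smaller at $u$, we find
$$\sum_vf_{uv}d_{uv}^2\le2r\,\omega_uY_u .$$
Also $\sum_vc_{uv}d_{uv}\le rB_u$.

On $I$, the outgoing currents sum to one and $\omega_u\le\delta/2$. The Cauchy–Schwarz inequality gives
$$(r-1)\sum_{u\in I}V_u\le(r-1)\sqrt{r\delta E}\le\sqrt{E/8}\le E/2 .$$
On $O$ we have $V_u=0$, so $U$ supplies at least half of $E$. By Eq. (S2), $V_u^3\le2r^2\omega_uA_uB_uY_u$. Hölder's inequality then yields
$$\frac E2\le(r-1)\Big(10r^2E^2\sum_{u\in U}\omega_u\Big)^{1/3}.$$

Set $\Lambda=100r^2(r-1)^3$. Since $E\ge7/8$, we obtain $\Lambda\sum_{u\in U}\omega_u\ge1$, and consequently
$$\sum_{u\in U}\min(1,\Lambda\omega_u)\ge1 . \tag{S11}$$

**All pairs of scales.** Integrate Eq. (S11) over $(\xi,\xi')\in[0,D]^2$. A node with $a_ua'_u=0$ contributes nothing. For any other node, $d\xi\,d\xi'=dz_u\,dz'_u/(z_uz'_u)$, and $u\in U$ forces the larger of $z_u,z'_u$ into $(\delta/2,1)$. Hence
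$$D^2\le2n\ln(16r^3)\int_0^1\min(1,\Lambda\omega)\,\frac{d\omega}\omega .$$
The integral equals $\Lambda$ for $\Lambda\le1$ and $1+\ln\Lambda$ otherwise.

The right side is $n$ times a continuous function of $r$. That function is $O(b^3)$ as $r\to1$ and $O(b^2)$ as $r\to\infty$. It is therefore at most $K_0^2\beta b^2$ for an absolute constant $K_0$, which proves $D\le K_0\sqrt X$.

By the definition of $D$,
$$\ln(1/\varepsilon)\le\ln128+6b+2K_0\sqrt X .$$
Finally, $b\le1+2\sqrt X$, because $\beta>1/4$ when $b\ge1$. Together with Eq. (3), this proves the left inequality of Eq. (7).

### 4. A nonadiabatic pump with a smaller deficit

**Network.** Take a chain of sites $-m,\dots,m$, with $-m=L$ and $m=R$. Its nodes have unit capacity, and its bonds have conductance $1$ when on and $1/r$ when off.

Attach a feed line $x_0,x_1,\dots,x_m$ to the central node, which we also call $x_{m+1}$. For $1\le j\le m$, node $x_j$ has capacity $\gamma^{m+1-j}$. The bond $(x_j,x_{j+1})$ has conductance $\gamma^{m+1-j}$ when on and $r$ times less when off. Node $x_0$ has capacity $C_0$ and a constant bond $\gamma^{m+1}$ to $x_1$.

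There are $3m$ nodes. From $x_1,\dots,x_m$, a walker moves forward at rate $1$ or $1/r$. Backward jumps along the feed line have rate at most $\gamma$.

**Protocol.** A sweep consists of $m$ feeding steps followed by $m$ draining steps, each of duration $\Theta$.

- In feeding step $j=1,\dots,m$, the active nodes are $x_j,\dots,x_m$. Only their forward bonds are on.
- In draining step $j=0,\dots,m-1$, the active nodes are $-m+1,\dots,j$. Only the chain bonds between $L$ and $j$ are on.

Call a jump across an off bond a *leak*. Say that the walker *stalls* if it spends a whole step on active nodes. The active nodes form a finite path with unit rates and an exit. A stall in a given step therefore has probability at most $K_1e^{-\Theta/K_1}$, where $K_1$ depends only on $m$.

**Failure probability.** Repeat the sweep and release a walker at $x_1$ at any time. Suppose it never stalls and makes no backward jump along the feed line. It is then absorbed by the end of the next complete sweep, and so within time $4mΘ$. We claim that reaching $R$ requires at least $m$ leaks.

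This is immediate if all $m$ feed bonds are crossed by leaks. Otherwise the walker crosses an on bond during some feeding step $j$. It then either reaches the chain in that step or starts step $j+1$ on an active node. In both cases it enters the chain before the draining steps begin.

For each $i=0,\dots,m-1$, the bond $(i,i+1)$ stays off from that entry until the end of draining step $i$. A walker that has neither crossed this bond nor reached $L$ by then has stalled. A walker that reaches $R$ must therefore cross all $m$ of these bonds by leaks, which proves the claim.

Leaks other than backward feed jumps occur at total rate at most $2/r$. The probability of not being absorbed at $L$ within time $4m\Theta$ is thus at most
$$\varepsilon_0=(8m\Theta/r)^m+4mK_1e^{-\Theta/K_1}+4m\Theta\gamma .$$
Choosing $\Theta=K_1m\ln r$ and $\gamma=r^{-m}$ gives $\varepsilon_0=O[(\ln r/r)^m]$.

**Pumped heat.** Fill the hot half-period with sweeps and the cold half-period with their mirror images. Let the number of sweeps tend to infinity. A walker starting at $x_0$ then reaches $x_1$ at least $4m\Theta$ before the half-period ends, with probability tending to one.

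In this limit, $p_{x_0}\ge1-\varepsilon_0$ at the upward temperature jump and $p_{x_0}\le\varepsilon_0$ at the downward jump. Finally let $C_0\to\infty$, so that $C_0/C\to1$. Equation (2) gives $q(3m,r)\ge1-2\varepsilon_0$, which is Eq. (9).
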